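\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dm}{\text{\rm d}m}
\newcommand{\dt}{\text{\rm d}t}
\newcommand{\ov}{\overline}
\newcommand{\ui}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[Reproducing kernels and Pt\'ak's extremal problem]{Reproducing kernels and Pt\'ak's extremal problem for unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
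Pt\'ak (1968) and Sz.-Nagy (1969) showed that, among the $n\times n$ contractions $X$ with prescribed eigenvalues, the operator norm of a function $f(X)$ is largest when $X$ is a certain model matrix $M$. We solve this extremal problem for every unitarily invariant norm and every $f$. The same matrix is always extremal, and in fact there is a unital and trace preserving completely positive map that takes $f(M)$ to $f(X)$ for all $f$ at once. The map comes from an identity between the reproducing kernels of the model spaces of a matrix inner function and of its determinant. As consequences, we extend the inequality of Haagerup and de la Harpe (1992) from the largest eigenvalue to all eigenvalue sums, and we obtain a subordination principle for the singular values of Toeplitz matrices.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in matrix analysis is how large a function of a matrix can be, when only the norm and the eigenvalues of the matrix are known. Call a matrix $X$ a contraction if its operator norm satisfies $\|X\|\le 1$. In his work on the convergence of iterative processes, Pt\'ak \cite{P} found the maximum of $\|X^n\|$ over the $n\times n$ contractions annihilated by a given polynomial of degree $n$. Sz.-Nagy \cite{SN} then proved that the same extremal operator maximizes $\|f(X)\|$ for every bounded holomorphic function $f$ on the unit disc; see the survey of Pt\'ak and Young \cite{PY}. Later work in this direction includes the inequalities for the numerical radius of Haagerup and de la Harpe \cite{HH} and of Badea and Cassier \cite{BC}, and the sharp resolvent estimates of Davies and Simon \cite{DS} and of Szehr \cite{Sz}.

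\smallskip

Each of these results controls one extreme singular value or eigenvalue. To our knowledge, the problem had not been solved for the trace norm, or even for the sum of the two largest singular values. In this paper we solve it for all unitarily invariant norms. The classical proofs realize $X$ as a compression of a direct sum of copies of the extremal operator. Taking copies leaves the operator norm unchanged, but it inflates the other norms. We avoid this loss by averaging over several embeddings that together cover the space of the extremal operator exactly once. The embeddings are given by the minors of the characteristic function of $X$.

\subsection{Nilpotent matrices} The simplest case of our main result, Theorem \ref{Thm_main}, is the one in which all the eigenvalues vanish. Let $J_n$ be the $n\times n$ Jordan block with ones just below the diagonal and zeros elsewhere. We write $\re X=\frac12(X+X^*)$, and we list the eigenvalues of a Hermitian matrix as $\lambda_1\ge\dots\ge\lambda_n$.

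\begin{theorem}\label{Thm_nil}
Let $X$ be a nilpotent $n\times n$ contraction. Then, for $1\le k\le n$, we have
\begin{equation}\label{nil}
\sum_{j=1}^k\lambda_j(\re X)\ \le\ \sum_{j=1}^k\cos\frac{j\pi}{n+1}.
\end{equation}
Equality holds for every $k$ when $X=J_n$.
\end{theorem}

The case $k=1$ is the theorem of Haagerup and de la Harpe \cite{HH}. Since $\re X$ has trace zero, \eqref{nil} also shows that the largest possible trace norm of $\re X$ is $\sum_{j=1}^n|\cos\frac{j\pi}{n+1}|$, which is asymptotic to $2n/\pi$.

\smallskip

The result of \cite{HH} uses only the equation $X^n=0$, and it holds in any dimension. Eigenvalue sums behave differently. The $6\times 6$ contractions $J_2\oplus J_2\oplus J_2$ and $J_3\oplus J_3$ both satisfy $X^3=0$, and the trace norms of their real parts are $3$ and $2\sqrt2$, respectively. Thus a direct sum of copies of the classical extremal operator need not be extremal when only an annihilating polynomial is prescribed. This is why the characteristic polynomial, and hence a determinant, enters our argument.

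\subsection{A Hilbert space framework for functions of a contraction}

\subsubsection{Unitarily invariant norms} A norm $\ui{\cdot}$ on the $n\times n$ matrices is unitarily invariant if $\ui{UAV}=\ui{A}$ for all unitary $U$ and $V$. Let $s_1(A)\ge s_2(A)\ge\dots$ be the singular values of $A$. The main examples are the Schatten norms and the Ky Fan norms,
\[
\|A\|_p=\Big(\sum_{j} s_j(A)^p\Big)^{1/p}\qquad\text{and}\qquad \|A\|_{(k)}=\sum_{j=1}^k s_j(A).
\]
By Fan's dominance theorem \cite[Theorem IV.2.2]{Bh}, if $\|P\|_{(k)}\le\|Q\|_{(k)}$ for all $k$, then $\ui{P}\le\ui{Q}$ for every unitarily invariant norm. For Hermitian $P$ and $Q$, we say that $P$ is majorized by $Q$, and write $P\prec Q$, if $\tr P=\tr Q$ and $\sum_{j\le k}\lambda_j(P)\le\sum_{j\le k}\lambda_j(Q)$ for all $k$. This is equivalent to $\tr\psi(P)\le\tr\psi(Q)$ for all convex functions $\psi$; see \cite[Chapter II]{Bh}.

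\subsubsection{The extremal problem} Let $a=(a_1,\dots,a_n)$ be a list of points in the closed unit disc. The model matrix $M(a)$ is the lower triangular matrix with entries
\begin{equation}\label{model}
M(a)_{jj}=a_j\qquad\text{and}\qquad M(a)_{jk}=\sqrt{1-|a_j|^2}\,\sqrt{1-|a_k|^2}\prod_{k<l<j}(-\ov{a_l})\quad (j>k).
\end{equation}
It is a contraction with eigenvalues $a_1,\dots,a_n$ (see \S\ref{Sub_model}), and $M(0,\dots,0)=J_n$. Our main result is the following.

\begin{theorem}\label{Thm_main}
Let $X$ be an $n\times n$ contraction with eigenvalues $a_1,\dots,a_n$, counted with algebraic multiplicity, and let $M=M(a)$. Let $f$ and $g$ be holomorphic in a neighborhood of these eigenvalues, and put
\[
P=f(X)+g(X)^*\qquad\text{and}\qquad Q=f(M)+g(M)^*.
\]
\begin{itemize}
\item[(i)] \textup{(Norms)} For every unitarily invariant norm we have $\ui{P}\le\ui{Q}$. In particular,
\begin{equation}\label{main}
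\ui{f(X)}\ \le\ \ui{f(M)}.
\end{equation}
\item[(ii)] \textup{(Eigenvalues)} We have $\re f(X)\prec\re f(M)$.
\smallskip
\item[(iii)] \textup{(Equality)} If $\|P\|_p=\|Q\|_p$ for some $1<p<\infty$, then $P$ and $Q$ are unitarily equivalent. If, in addition, $g=0$ and $f$ is injective, then $X$ and $M$ are unitarily equivalent.
\end{itemize}
\end{theorem}

Since $M$ is one of the competitors, \eqref{main} is sharp for every choice of the eigenvalues, of the function, and of the norm. For the operator norm it is the theorem of Pt\'ak and Sz.-Nagy. The singular values cannot be compared one at a time: for $0<r<1$, the $2\times2$ matrix $rI$ has singular values $r,r$, whereas $M(r,r)$ has singular values $1,r^2$. We evaluate the right-hand side of \eqref{main} in the appendix. If the eigenvalues are only required to lie in a given set, Theorem \ref{Thm_main} reduces the problem to a maximization over the $n$ points $a_j$, which we do not pursue here.

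\subsubsection{Doubly stochastic maps} Let $H$ and $H'$ be Hilbert spaces, and let $V_1,\dots,V_N:H\to H'$ be bounded operators. We call the map
\begin{equation}\label{ds}
\Phi(A)=\sum_{i}V_i^*AV_i
\end{equation}
doubly stochastic if $\sum_iV_i^*V_i=I_H$ and $\sum_iV_iV_i^*=I_{H'}$. When $H=H'=\C^n$, these are exactly the completely positive maps that preserve both the identity and the trace \cite{Ch}. Theorem \ref{Thm_main} is a consequence of the following description of all contractions with a given spectrum.

\begin{theorem}\label{Thm_map}
Let $a_1,\dots,a_n$ lie in the closed unit disc and let $M=M(a)$. An $n\times n$ matrix $X$ is a contraction with eigenvalues $a_1,\dots,a_n$ if and only if there is a doubly stochastic map $\Phi$ such that $\Phi(M^k)=X^k$ for all $k\ge0$.
\end{theorem}

Without the requirement that $\Phi$ preserve the trace, the existence of such a map follows from the classical argument of \cite{SN}. The preservation of the trace is the new point.

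\subsubsection{Model spaces} Let $H^2(\C^d)$ be the Hardy space of $\C^d$-valued functions on the unit disc $\D$. A bounded holomorphic $d\times d$ matrix function $\Theta$ on $\D$ is inner if its boundary values are unitary almost everywhere on the circle $\T$. Its model space is $\K_\Theta=H^2(\C^d)\ominus\Theta H^2(\C^d)$. This Hilbert space has the reproducing kernel
\begin{equation}\label{kernel}
K_\Theta(z,w)=\frac{I-\Theta(z)\Theta(w)^*}{1-z\ov w},
\end{equation}
in the sense that $\langle F,K_\Theta(\cdot,w)v\rangle=\langle F(w),v\rangle$ for $F\in\K_\Theta$, $w\in\D$ and $v\in\C^d$. Let $P_\Theta$ be the orthogonal projection of $L^2(\T,\C^d)$ onto $\K_\Theta$. For a scalar function $\varphi\in L^\infty(\T)$, the truncated Toeplitz operator $A^\Theta_\varphi$ acts on $\K_\Theta$ by $A_\varphi^\Theta F=P_\Theta(\varphi F)$. Note that $\det\Theta$ is a scalar inner function. The core of the paper is the next result, in which the spaces may have infinite dimension.

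\begin{theorem}\label{Thm_space}
Let $\Theta$ be a $d\times d$ inner function and let $\theta=\det\Theta$. There is a doubly stochastic map $\Phi$, from the operators on $\K_\theta$ to the operators on $\K_\Theta$, such that
\[
\Phi\big(A^\theta_\varphi\big)=A^\Theta_\varphi\qquad\text{for all }\varphi\in L^\infty(\T).
\]
In particular, if $A^\theta_\varphi$ is compact, then so is $A^\Theta_\varphi$, and $\|A^\Theta_\varphi\|_{(k)}\le\|A^\theta_\varphi\|_{(k)}$ for all $k$.
\end{theorem}

\subsection{Some examples}

\subsubsection{Subordination and Toeplitz matrices} For a complex-valued harmonic function $u(re^{it})=\sum_{k\in\mathbb Z}u_kr^{|k|}e^{ikt}$ on $\D$, let $T_n(u)$ be the $n\times n$ Toeplitz matrix $(u_{j-k})$.

\begin{corollary}\label{Cor_sub}
Let $u$ be harmonic on $\D$, and let $\omega:\D\to\D$ be holomorphic with $\omega(0)=0$. Then
\[
\ui{T_n(u\circ\omega)}\ \le\ \ui{T_n(u)}
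\]
for every $n$ and every unitarily invariant norm. If $u$ is real-valued, then $T_n(u\circ\omega)\prec T_n(u)$.
\end{corollary}

For holomorphic $u$, the case of the norm $\|\cdot\|_2$ says that $\sum_{k<n}(n-k)|u_k|^2$ does not increase under subordination. That case follows from Rogosinski's form \cite{R} of Littlewood's subordination principle.

\subsubsection{Contraction semigroups} There is also a version of \eqref{main} in continuous time. It says that, among linear systems with given eigenvalues, those with damping of rank one decay most slowly.

\begin{corollary}\label{Cor_semi}
Let $A$ be an $n\times n$ matrix with $\re A\ge0$ and eigenvalues $\mu_1,\dots,\mu_n$. Let $L$ be the lower triangular matrix with $L_{jj}=\mu_j$ and $L_{jk}=2\sqrt{\re\mu_j\,\re\mu_k}$ for $j>k$. Then $\ui{e^{-tA}}\le\ui{e^{-tL}}$ for every $t\ge0$ and every unitarily invariant norm.
\end{corollary}

\subsection{Notation} We write $m$ for the normalized Lebesgue measure on $\T$, and $\widehat\varphi(k)=\int_\T\varphi(z)z^{-k}\,\dm$. Inner products are linear in the first variable. The adjugate of a square matrix $G$ is denoted by $\adj G$, with $\adj G=1$ in dimension one. Empty products are equal to $1$.

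\section{Reproducing kernels and the proof of Theorem \ref{Thm_space}}

\subsection{A weighted sum of minors} Consider the $d\times 2d$ matrix $C(z)=\big(I\ \ \Theta(z)\big)$. Throughout this section, $S$ runs over the subsets of $\{1,\dots,2d\}$ with $d-1$ elements. Let $C_S(z)$ be the $d\times(d-1)$ matrix formed by the columns of $C(z)$ indexed by $S$, and let $\ell=\ell(S)$ be the number of these columns that come from $\Theta(z)$. Put
\begin{equation}\label{weights}
c_S=\int_0^1t^{\ell}(1-t)^{d-1-\ell}\,\dt=\frac{\ell!\,(d-1-\ell)!}{d!},
\end{equation}
and define a row vector $r_S(z)$ by
\begin{equation}\label{rows}
r_S(z)\,u=\sqrt{c_S}\,\det\big(C_S(z)\ \ u\big)\qquad(u\in\C^d).
\end{equation}
The entries of $r_S$ are polynomials in the entries of $\Theta$, so they are bounded and holomorphic on $\D$.

\begin{proposition}\label{Prop_id}
For almost every $z\in\T$, we have
\begin{equation}\label{id1}
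\sum_S r_S(z)^*\,r_S(z)=I.
\end{equation}
For all $z,w\in\D$, we have
\begin{equation}\label{id2}
\sum_S r_S(z)\,K_\Theta(z,w)\,r_S(w)^*=K_\theta(z,w).
\end{equation}
\end{proposition}

\begin{proof}
Fix $z,w\in\D$. For $0\le t\le 1$, let
\[
G_t=(1-t)I+t\,\Theta(z)\Theta(w)^*.
\]
For column vectors $u,v\in\C^d$, we compute $\det(G_t+uv^*)$ in two ways. First, it equals $\det G_t+v^*(\adj G_t)u$. Second, we have the factorization
\[
G_t+uv^*=\Big(\sqrt{1-t}\,I\quad\sqrt t\,\Theta(z)\quad u\Big)\Big(\sqrt{1-t}\,I\quad\sqrt t\,\Theta(w)\quad v\Big)^{*},
\]
to which we apply the Cauchy--Binet formula. The terms that omit the last column add up to $\det G_t$. The remaining terms give
\[
v^*(\adj G_t)u=\sum_S t^{\ell(S)}(1-t)^{d-1-\ell(S)}\,\det\big(C_S(z)\ \ u\big)\,\ov{\det\big(C_S(w)\ \ v\big)}.
\]
Integrating in $t$, and using \eqref{weights} and \eqref{rows}, we obtain
\begin{equation}\label{adj}
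\sum_S r_S(w)^*\,r_S(z)=\int_0^1\adj G_t\ \dt.
\end{equation}
Take $w=z$ and let $z$ tend radially to a point of $\T$ at which $\Theta$ has a unitary limit. Then $G_t\to I$ uniformly in $t$, and \eqref{id1} follows.

\smallskip

To prove \eqref{id2}, observe from \eqref{kernel} that $\frac{\rm d}{\dt}G_t=-(1-z\ov w)K_\Theta(z,w)$. Jacobi's formula for the derivative of a determinant then yields
\[
\frac{\rm d}{\dt}\det G_t=-(1-z\ov w)\,\tr\big(K_\Theta(z,w)\adj G_t\big).
\]
By \eqref{adj} and the cyclicity of the trace, the left-hand side of \eqref{id2} is therefore
\[
\int_0^1\tr\big(K_\Theta(z,w)\adj G_t\big)\,\dt=\frac{\det G_0-\det G_1}{1-z\ov w}=\frac{1-\theta(z)\ov{\theta(w)}}{1-z\ov w}=K_\theta(z,w).\qedhere
\]
\end{proof}

\subsection{Properties of doubly stochastic maps} The next lemma is standard. We include the short proof.

\begin{lemma}\label{Lem_ds}
Let $\Phi$ be doubly stochastic and let $A$ be compact. Then $\Phi(A)$ is compact, and $\|\Phi(A)\|_{(k)}\le\|A\|_{(k)}$ for all $k$. If $H=H'=\C^n$ and $A$ is Hermitian, then $\Phi(A)\prec A$.
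\end{lemma}

\begin{proof}
Compactness is clear from \eqref{ds}. By the Cauchy--Schwarz inequality and $\sum_iV_i^*V_i=I$, we have
\[
|\langle\Phi(A)x,y\rangle|\le\|A\|\sum_i\|V_ix\|\,\|V_iy\|\le\|A\|\,\|x\|\,\|y\|,
\]
so $\Phi$ does not increase the operator norm. Similarly, for an operator $xy^*$ of rank one, $\sum_iV_iV_i^*=I$ gives
\[
\|\Phi(xy^*)\|_1\le\sum_i\|V_i^*x\|\,\|V_i^*y\|\le\|x\|\,\|y\|.
\]
By the singular value decomposition, $\Phi$ does not increase the trace norm. The same decomposition lets us write $A=A_1+A_2$ with $\|A_1\|_1=\sum_{j\le k}(s_j(A)-s_k(A))$ and $\|A_2\|=s_k(A)$. Hence
\[
\|\Phi(A)\|_{(k)}\le\|\Phi(A_1)\|_1+k\,\|\Phi(A_2)\|\le\|A_1\|_1+k\,\|A_2\|=\|A\|_{(k)}.
\]
For the last claim, apply this inequality to $A+\|A\|I$, which is positive semidefinite, as is its image $\Phi(A)+\|A\|I$. Finally, note that $\tr\Phi(A)=\tr\big(A\sum_iV_iV_i^*\big)=\tr A$.
\end{proof}

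\subsection{Proof of Theorem \ref{Thm_space}} Define bounded operators $V_S:\K_\Theta\to H^2(\C)$ by
\[
(V_SF)(z)=r_S(z)F(z).
\]
Let $k_w(z)=(1-z\ov w)^{-1}$ be the reproducing kernel of $H^2(\C)$. For $F\in\K_\Theta$ we have
\[
\langle V_SF,k_w\rangle=r_S(w)F(w)=\big\langle F,\,K_\Theta(\cdot,w)\,r_S(w)^*\big\rangle,
\]
and so $V_S^*k_w=K_\Theta(\cdot,w)\,r_S(w)^*$. Identity \eqref{id2} now reads
\[
\sum_SV_SV_S^*\,k_w=K_\theta(\cdot,w)=P_\theta\,k_w.
\]
The functions $k_w$ span a dense subspace, and therefore $\sum_SV_SV_S^*=P_\theta$ on $H^2(\C)$. If $h\in H^2(\C)$ is orthogonal to $\K_\theta$, it follows that $\sum_S\|V_S^*h\|^2=0$. Thus each $V_S$ maps into $\K_\theta$. Regarding $V_S$ from now on as an operator from $\K_\Theta$ to $\K_\theta$, we have $\sum_SV_SV_S^*=I$.

\smallskip

Let $\Phi(A)=\sum_SV_S^*AV_S$. For $\varphi\in L^\infty(\T)$ and $F,F'\in\K_\Theta$, identity \eqref{id1} gives
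\[
\big\langle\Phi(A^\theta_\varphi)F,F'\big\rangle=\sum_S\int_\T\varphi\,(r_SF)\,\ov{(r_SF')}\,\dm=\int_\T\varphi\,\langle F,F'\rangle_{\C^d}\,\dm=\big\langle A^\Theta_\varphi F,F'\big\rangle.
\]
Hence $\Phi(A_\varphi^\theta)=A_\varphi^\Theta$. The choice $\varphi=1$ shows that $\sum_SV_S^*V_S=I$, so $\Phi$ is doubly stochastic. The last assertion of the theorem follows from Lemma \ref{Lem_ds}. \qed

\medskip

\noindent{\sc Remark:} The diagonal case explains the weights \eqref{weights}. If $\Theta=\diag(\theta_1,\dots,\theta_d)$, then
\[
\K_\theta=\K_{\theta_1}\oplus\theta_1\K_{\theta_2}\oplus\dots\oplus\theta_1\cdots\theta_{d-1}\K_{\theta_d},
\]
and there is one such decomposition for each ordering of the factors. Here $\Phi$ is the average, over all $d!$ orderings, of the compression to the diagonal blocks. The number $c_S$ is the probability that a given factor is preceded by exactly a given set of $\ell$ others. A general $\Theta$ has no such decomposition, and the minors in \eqref{rows} take the place of the partial products.

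\section{Contractions and the proof of Theorem \ref{Thm_map}}

\subsection{The model matrix}\label{Sub_model} Suppose that $a_1,\dots,a_n\in\D$, and let
\[
b_j(z)=\frac{z-a_j}{1-\ov{a_j}z}\,,\qquad B=b_1\cdots b_n\,,\qquad e_j(z)=\frac{\sqrt{1-|a_j|^2}}{1-\ov{a_j}z}\,b_1(z)\cdots b_{j-1}(z).
\]
The functions $e_1,\dots,e_n$ form the Takenaka--Malmquist orthonormal basis of $\K_B$. We recall why the matrix of $A^B_z$ in this basis is $M(a)$. For $j<k$, the function $ze_k$ lies in $b_1\cdots b_jH^2(\C)$ and is orthogonal to $e_j$. Since $|e_j|^2$ is the Poisson kernel at $a_j$, we have $\langle ze_j,e_j\rangle=a_j$. For $j>k$, on $\T$ we have
\[
\ov{ze_k}\,e_j=\sqrt{1-|a_j|^2}\,\sqrt{1-|a_k|^2}\ \frac{b_{k+1}\cdots b_{j-1}}{(1-\ov{a_k}z)(1-\ov{a_j}z)}.
\]
The mean of the right-hand side is its value at the origin, and taking conjugates gives \eqref{model}.

\smallskip

In particular, $M(a)$ is a contraction. By continuity, this remains true when the $a_j$ lie in the closed disc. Since $BH^2(\C)$ is invariant under multiplication by $z$, we also have $A^B_{z^k}=(A^B_z)^k$ for $k\ge0$.

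\subsection{The characteristic function} We need the finite-dimensional case of the functional model of Sz.-Nagy and Foias \cite[Chapter VI]{NF}, together with the value of the determinant. A direct proof is short.

\begin{lemma}\label{Lem_NF}
Let $X$ be an $n\times n$ contraction with eigenvalues $a_1,\dots,a_n\in\D$, and let $d$ be the rank of $I-XX^*$. There exist a $d\times d$ inner function $\Theta$, with $\det\Theta=cB$ and $|c|=1$, and a unitary operator $W:\C^n\to\K_\Theta$, such that $W^*A^\Theta_{z^k}W=X^k$ for all $k\ge0$. In particular, if $d=1$, then $X$ is unitarily equivalent to $M(a)$.
\end{lemma}

\begin{proof}
We have $d\ge1$, since $X$ is not unitary. Choose a $d\times n$ matrix $D$ with $D^*D=I-XX^*$, and let
\[
E(z)=D(I-zX^*)^{-1}.
\]
This function is holomorphic in a neighborhood of the closed disc. For $z\in\T$ we have
\[
E(z)^*E(z)=(I-\ov zX)^{-1}+(I-zX^*)^{-1}-I,
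\]
as one checks by multiplying by $I-\ov zX$ on the left and by $I-zX^*$ on the right. Expanding in geometric series, we get
\begin{equation}\label{poisson}
\int_\T z^k\,E(z)^*E(z)\,\dm=X^k\qquad(k\ge0).
\end{equation}
The case $k=0$ shows that $(Wu)(z)=E(z)u$ defines an isometry of $\C^n$ into $H^2(\C^d)$. Its range has the reproducing kernel $E(z)E(w)^*$.

\smallskip

The $(n+d)\times n$ matrix $\binom{X^*}{D}$ has orthonormal columns. Append $d$ further columns to obtain a unitary matrix $U$. Since $zE(z)X^*+D=E(z)$, we have
\[
\big(zE(z)\ \ I\big)\,U=\big(E(z)\ \ \Theta(z)\big)
\]
for some $d\times d$ matrix function $\Theta$, holomorphic in a neighborhood of the closed disc. Multiplying this equation by the adjoint of the same equation at $w$ gives
\begin{equation}\label{char}
I-\Theta(z)\Theta(w)^*=(1-z\ov w)\,E(z)E(w)^*.
\end{equation}
Taking $z=w\in\T$, we see that $\Theta$ is inner. Moreover, \eqref{char} says that $\K_\Theta$ and the range of $W$ have the same reproducing kernel, so these spaces coincide. Then \eqref{poisson} reads $W^*A^\Theta_{z^k}W=X^k$.

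\smallskip

It remains to find the determinant. Note that
\[
(I-\ov wX)(I-zX^*)-(1-z\ov w)(I-XX^*)=(zI-X)(\ov wI-X^*).
\]
Using \eqref{char} and the identity $\det(I-YZ)=\det(I-ZY)$, we find that
\[
\det\Theta(z)\,\ov{\det\Theta(w)}=\det\big(I-(1-z\ov w)E(w)^*E(z)\big)=\frac{\det(zI-X)\,\det(\ov wI-X^*)}{\det(I-zX^*)\,\det(I-\ov wX)}=B(z)\ov{B(w)}.
\]
Taking $w=1$ gives $\det\Theta=cB$ with $|c|=1$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_map}} Let $X$ be a contraction with eigenvalues $a_1,\dots,a_n$, and assume first that they lie in $\D$. Take $\Theta$ and $W$ from Lemma \ref{Lem_NF}, so that $\K_{\det\Theta}=\K_B$. Identify $\K_\Theta$ with $\C^n$ by means of $W$, and $\K_B$ with $\C^n$ by means of the basis $(e_j)$. Then $A^\Theta_{z^k}=X^k$ and $A^B_{z^k}=M^k$, and Theorem \ref{Thm_space} provides the required map.

\smallskip

In general, for $0<\rho<1$ we have a doubly stochastic map $\Phi_\rho$ with $\Phi_\rho(M(\rho a)^k)=(\rho X)^k$ for all $k$. The unital and trace preserving completely positive maps on the $n\times n$ matrices form a compact set, and $M(\rho a)\to M(a)$ as $\rho\to1$. Any limit point of the maps $\Phi_\rho$ as $\rho\to1$ therefore has the required property.

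\smallskip

Conversely, suppose that $\Phi$ is doubly stochastic and that $\Phi(M^k)=X^k$ for all $k$. Then $\|X\|\le\|M\|\le1$ by Lemma \ref{Lem_ds}. Also $\tr X^k=\tr M^k$ for all $k$, so $X$ and $M$ have the same characteristic polynomial, by Newton's identities. \qed

\section{The extremal problem and the proofs of Theorems \ref{Thm_nil} and \ref{Thm_main}}

\subsection{Proof of parts (i) and (ii) of Theorem \ref{Thm_main}} Let $p_f$ be the Hermite interpolation polynomial of $f$ at $a_1,\dots,a_n$. Since $X$ and $M$ have the same characteristic polynomial, we have both $f(X)=p_f(X)$ and $f(M)=p_f(M)$. The map $\Phi$ of Theorem \ref{Thm_map} thus satisfies $\Phi(f(M))=f(X)$, and likewise for $g$. It also commutes with taking adjoints, and so
\[
\Phi(Q)=P\qquad\text{and}\qquad\Phi(\re f(M))=\re f(X).
\]
Parts (i) and (ii) now follow from Lemma \ref{Lem_ds} and Fan's dominance theorem. \qed

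\subsection{Proof of part (iii) of Theorem \ref{Thm_main}} Let $x_j=s_j(P)$ and $y_j=s_j(Q)$. By part (i), the partial sums of $y_j-x_j$ are non-negative. As $x_j^{p-1}$ is non-negative and non-increasing, summation by parts gives $\sum_jx_j^{p-1}(y_j-x_j)\ge0$. By strict convexity,
\[
y_j^p-x_j^p\ \ge\ p\,x_j^{p-1}(y_j-x_j),
\]
with equality only if $x_j=y_j$. The left-hand sides add up to zero by hypothesis. Hence $x_j=y_j$ for all $j$, and in particular $\|P\|_2=\|Q\|_2$.

\smallskip

Write $\Phi$ as in \eqref{ds}. Expanding the squares and using $\Phi(Q)=P$, we get
\[
\sum_i\|QV_i-V_iP\|_2^2=\tr\Phi(Q^*Q)-2\re\tr\big(P^*\Phi(Q)\big)+\tr(P^*P)=\|Q\|_2^2-\|P\|_2^2=0.
\]
Thus $QV_i=V_iP$ for all $i$. The same argument applied to the adjoints gives $Q^*V_i=V_iP^*$. It follows that $\Phi(\mathsf w(Q,Q^*))=\mathsf w(P,P^*)$ for every word $\mathsf w$ in two letters, and therefore $\tr\mathsf w(Q,Q^*)=\tr\mathsf w(P,P^*)$. Specht's theorem \cite[Theorem 2.2.6]{HJ} states that two square matrices of the same size with this property are unitarily equivalent.

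\smallskip

Finally, if $g=0$ and $f$ is injective, then $X=f^{-1}(P)$ and $M=f^{-1}(Q)$ are unitarily equivalent as well. \qed

\subsection{Proof of Theorem \ref{Thm_nil}} Part (ii) of Theorem \ref{Thm_main}, with $f(z)=z$, gives $\re X\prec\re J_n$. For $1\le j\le n$, the vector $\big(\sin\frac{jl\pi}{n+1}\big)_{l=1}^n$ is an eigenvector of $\re J_n$ with eigenvalue $\cos\frac{j\pi}{n+1}$. \qed

\subsection{Proof of Corollary \ref{Cor_sub}} Write $u=f+\ov g$ with $f$ and $g$ holomorphic on $\D$, taking $g=f$ if $u$ is real-valued. Then $T_n(u)=f(J_n)+g(J_n)^*$. The matrix $X=\omega(J_n)$ is the compression of multiplication by $\omega$ to the polynomials of degree less than $n$, so it is a contraction. It is nilpotent because $\omega(0)=0$. Since $T_n(u\circ\omega)=f(X)+g(X)^*$, both claims follow from Theorem \ref{Thm_main}. \qed

\subsection{Proof of Corollary \ref{Cor_semi}} Replacing $A$ by $A+\varepsilon I$ and letting $\varepsilon\to0^+$, we may assume that $\re\mu_j>0$ for all $j$. The Cayley transform $X=(A+I)^{-1}(A-I)$ has eigenvalues $a_j=(\mu_j-1)/(\mu_j+1)\in\D$, and
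\[
I-XX^*=4\,(A+I)^{-1}(\re A)(A^*+I)^{-1}\ge0.
\]
The matrix $\re L$ has entries $\sqrt{\re\mu_j\,\re\mu_k}$, so it is positive semidefinite of rank one. By the same formula and Lemma \ref{Lem_NF}, the Cayley transform of $L$ is unitarily equivalent to $M(a)$. Now apply \eqref{main} with $f(z)=\exp\big(-t\,\frac{1+z}{1-z}\big)$. \qed

\section{Appendix: The extremal values}

The right-hand side of \eqref{main} can be read off from the Blaschke product $B$ of \S\ref{Sub_model}. We use the classical link between compressed shifts and Hankel operators; see \cite{N}.

\begin{proposition}
Let $a_1,\dots,a_n\in\D$, let $f$ be a polynomial, and let $h_k$ be the Fourier coefficient of $f\ov B$ of index $-k$. The non-zero singular values of $f(M(a))$ are those of the Hankel matrix $(h_{i+j+1})_{i,j\ge0}$. Consequently, as $X$ runs over the $n\times n$ contractions with eigenvalues $a_1,\dots,a_n$, we have
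\[
\max_X\|f(X)\|_2^2=\sum_{k\ge1}k\,|h_k|^2\qquad\text{and}\qquad\max_X\|X^q\|_2^2=\sum_{k>q}(k-q)\,\big|\widehat B(k)\big|^2\quad(q\ge0).
\]
\end{proposition}

\begin{proof}
Let $P_-$ be the orthogonal projection of $L^2(\T)$ onto the complement of $H^2(\C)$. For $F\in H^2(\C)$ we have $P_BF=B\,P_-(\ov BF)$. Hence the Hankel operator $F\mapsto P_-(f\ov BF)$ vanishes on $BH^2(\C)$, and on $\K_B$ it equals $F\mapsto\ov B\,A^B_fF$. Its matrix in the bases $(z^j)_{j\ge0}$ and $(z^{-i-1})_{i\ge0}$ is $(h_{i+j+1})$. Since $A^B_f$ is unitarily equivalent to $f(M(a))$, the first claim follows. The two formulas follow from \eqref{main} by summing the squares of the moduli of the entries, and noting that $h_k=\ov{\widehat B(k+q)}$ when $f(z)=z^q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} C. Badea and G. Cassier, Constrained von Neumann inequalities, Adv. Math. 166 (2002), 260--297.

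\bibitem{Bh} R. Bhatia, {\it Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{Ch} M.-D. Choi, Completely positive linear maps on complex matrices, Linear Algebra Appl. 10 (1975), 285--290.

\bibitem{DS} E. B. Davies and B. Simon, Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle, J. Approx. Theory 141 (2006), 189--213.

\bibitem{HH} U. Haagerup and P. de la Harpe, The numerical radius of a nilpotent operator on a Hilbert space, Proc. Amer. Math. Soc. 115 (1992), 371--379.

\bibitem{HJ} R. A. Horn and C. R. Johnson, {\it Matrix Analysis}, second edition, Cambridge University Press, 2013.

\bibitem{N} N. K. Nikol'ski\u{\i}, {\it Treatise on the Shift Operator}, Springer, 1986.

\bibitem{P} V. Pt\'ak, Spectral radius, norms of iterates, and the critical exponent, Linear Algebra Appl. 1 (1968), 245--260.

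\bibitem{PY} V. Pt\'ak and N. J. Young, Functions of operators and the spectral radius, Linear Algebra Appl. 29 (1980), 357--392.

\bibitem{R} W. Rogosinski, On the coefficients of subordinate functions, Proc. London Math. Soc. (2) 48 (1943), 48--82.

\bibitem{Sz} O. Szehr, Eigenvalue estimates for the resolvent of a non-normal matrix, J. Spectr. Theory 4 (2014), 783--813.

\bibitem{SN} B. Sz.-Nagy, Sur la norme des fonctions de certains op\'erateurs, Acta Math. Acad. Sci. Hungar. 20 (1969), 331--334.

\bibitem{NF} B. Sz.-Nagy, C. Foias, H. Bercovici, and L. K\'erchy, {\it Harmonic Analysis of Operators on Hilbert Space}, second edition, Springer, 2010.

\end{thebibliography}

\end{document}
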